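# Symmetric subgroup schemes at the prime 2, and involutions with flat fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song attached to each ıroot datum a closed subgroup scheme $\mathbf G^\imath$ of the Chevalley group scheme $\mathbf G$, and identified its fibres in characteristic $\ne2$. We prove that $\mathbf G^\imath$ is the full fixed-point scheme $\mathbf G^\theta$ over $\mathbb Z$. We describe the non-reduced structure of its fibre at 2, and decide when $\mathbf G^\imath$ is smooth and when it is reductive. We also prove a converse: over an arbitrary base, we classify up to fppf-local isomorphism all involutions of reductive group schemes whose fixed-point scheme is flat.

## 1. Introduction

Reductive group schemes are smooth and affine, with connected reductive geometric fibres. An *involution* is an automorphism $\theta$ with $\theta^2=1$. Its fixed-point scheme $G^\theta$ is the closed subgroup scheme with $G^\theta(R)=G(R)^\theta$. Its formation commutes with base change.

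### 1.1. Data

A *datum* $D=(\Psi,J,\theta)$ consists of:

- a based root datum $\Psi$, with character lattice $X$, roots $\Phi$, simple roots $\alpha_i$ ($i\in I$) and Weyl group $W$;
- a subset $J\subset I$;
- an involution $\theta$ of the root datum that fixes $\Phi_J$ pointwise and sends $\Phi^+\setminus\Phi_J$ to negative roots.

Equivalently, $\theta=-w_J\tau$, where $w_J$ is the longest element of $W_J$ and $\tau$ is an involution of the based root datum that agrees with $-w_J$ on $\Phi_J$. Let $2\rho_J^\vee$ be the sum of the positive coroots of $\Phi_J$, and put $n_i=\langle 2\rho_J^\vee,\alpha_i\rangle$.

Call $D$ *Satake* if $n_i$ is even whenever $i=\tau i\notin J$. These are the ıroot data of [So], with $J=I_\bullet$.

Call $D$ *minimal* if there is no $i=\tau i\notin J$ whose connected component in $J\cup\{i\}$ has type $A_2$, or has type $G_2$ with $\alpha_i$ short. In both excluded cases $n_i=-1$, so Satake data are minimal. Excluding only $A_2$ gives the generalized Satake diagrams of Heck and Regelskis–Vlaar [He, RV].

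Put
$$X^-=\{\lambda\in X:\theta\lambda=-\lambda\},\qquad \breve X=(1-\theta)X,\qquad X_\imath=X/\breve X.$$
Since $2X^-\subset\breve X\subset X^-$, the torsion subgroup of $X_\imath$ is $X^-/\breve X\cong(\mathbb Z/2)^r$. This defines the integer $r$.

### 1.2. Previous results

For a Satake datum, Song [So, Theorems 1 and 3.8] constructs an involution $\theta$ of $\mathbf G=\operatorname{Spec}\mathrm O_{\mathbb Z}$ and a closed subgroup scheme $\mathbf G^\imath=\operatorname{Spec}\mathrm O^\imath_{\mathbb Z}$. The ring $\mathrm O^\imath_{\mathbb Z}$ is free over $\mathbb Z$ on the dual ıcanonical basis. The quasi-split case is due to Bao and Song [BS].

For **integral domains $R$ of characteristic $\neq 2$**, Song proves that $\mathrm O_R^\imath$ is reduced and that $\mathbf G^\imath(R)=\mathbf G(R)^\theta$ [So, Proposition 3.5, Corollary 3.11]. In characteristic 2 he gives a non-reduced example of rank one.

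The other relevant results known to me are these.

- When 2 is invertible, $G^\theta$ is always smooth (see [Ha, Lemma 3.1]). At 2 it need not be flat, as conjugation by $\operatorname{diag}(1,-1)$ on $GL_{2,\mathbb Z}$ shows.
- Achar, Lourenço, Richarz and Riche [ALRR, Theorem 1.1] prove flatness and a smoothness criterion, over any base, for automorphisms that preserve a pinning. This excludes every nontrivial inner involution.
- Cotner [Co1, Co2] proves flatness of centralizers and twisted centralizers under regularity or good-characteristic hypotheses. The prime 2 is good only in type $A$.
- Over fields of characteristic 2, Aschbacher and Seitz [AS] classified involutions case by case, and Costantini [Cs] proved that their fixed groups are spherical. Uzawa [Uz] extended the theory of restricted roots to such fields.

### 1.3. New results

**Theorem A.** *Let $D$ be an ıroot datum, and let $\mathbf G,\theta,\mathbf G^\imath$ be as in [So].*

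1. *$\mathbf G^\imath=\mathbf G^\theta$ as closed subschemes of $\mathbf G$. Thus $\mathbf G^\theta$ is flat over $\mathbb Z$, and for every commutative ring $R$,*
$$\mathbf G^\imath(R)=\mathbf G(R)^\theta,\qquad \mathrm O_R^\imath=\mathrm O_R/(f-\theta^*f: f\in \mathrm O_R).$$
2. *$\mathbf G^\imath$ is smooth over $\mathbb Z$ if and only if $r=0$, that is, $X_\imath$ is torsion-free.*
3. *Over a field $k$ of characteristic 2, $(\mathbf G^\imath_k)_{\rm red}$ is a smooth connected subgroup, and there is an isomorphism of $k$-algebras*
$$\mathrm O^\imath_k\cong(\mathrm O^\imath_k)_{\rm red}[y_1,\dots,y_r]/(y_1^2,\dots,y_r^2).$$
4. *$\mathrm O^\imath_R$ is reduced if and only if $R$ is reduced and either $r=0$ or $R$ has no 2-torsion.*
5. *$\mathbf G^\imath$ is reductive over $\mathbb Z$ if and only if $r=0$ and no root satisfies $\theta\alpha=-\alpha$.*

For any datum, put $S_D=\operatorname{Spec}\mathbb Z$ if $D$ is Satake, and $S_D=\operatorname{Spec}\mathbb F_2$ otherwise. In §2 we define a standard pair $(G_D,\theta_D)$ over $S_D$. For Satake data it is Song's pair.

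Call a parabolic subgroup $P$ *$\theta$-split* if $\theta P$ is opposite to $P$. Call it *Iwasawa* if, in addition, $\theta$ acts trivially on the adjoint group of the Levi subgroup $P\cap\theta P$.

**Theorem B.** *Let $\theta$ be an involution of a reductive group scheme $G$ over any scheme $S$. The following are equivalent.*

(a) *$G^\theta$ is flat over $S$.*

(b) *Étale locally on $S$, there is an Iwasawa parabolic subgroup.*

(c) *Fppf locally on $S$, the pair $(G,\theta)$ is a base change of $(G_D,\theta_D)$ for a minimal datum $D$.*

*If $S$ is reduced, they are also equivalent to:*

(d) *The function $s\mapsto\dim G_s^\theta$ is locally constant.*

*The isomorphism class of $D$ in (c) is unique at each point of $S$, and is locally constant.*

In particular, suppose that $S$ is connected and $2\ne0$ in $\Gamma(S,\mathcal O_S)$, as for $\mathbb Z$, $\mathbb Z_2$ or $\mathbb Z/4$. Then $D$ must be Satake, so every flat fixed-point scheme of an involution is an fppf form of one of Song's schemes.

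The new content of both theorems concerns bases on which 2 is not invertible. Over an algebraically closed field, Theorem B is a uniform version of the classifications in [Sp] and [AS]. I claim no novelty for Lemma 4.1 and Proposition 4.2. They are classical in characteristic $\neq2$, and in characteristic 2 they are close in subject to [Uz], of which I have seen only the opening part.

The method is an integral version of Vust's theorem [Vu] that $G^\theta$ acts transitively on the minimal $\theta$-split parabolic subgroups. A quantum counterpart is the isomorphism [BW, Corollary 6.20] used by Song. Quantum groups enter this paper only through the results of [So] quoted above.

## 2. Involutions attached to a datum

We use the following standard facts. The first two are from [SGA3, XXII–XXVI].

**(F1)** Étale locally, a reductive group scheme has a pinning. It can be chosen so that a given parabolic subgroup is standard and the torus $T$ is a given maximal torus of that subgroup. Automorphisms of the based root datum lift uniquely to pinned automorphisms. An automorphism that is trivial on $T$ equals $\operatorname{Int}(t)$ for a unique $t\in T_{\rm ad}(S)$. The coordinates $t_i=\alpha_i(t)$ identify $T_{\rm ad}$ with $\mathbb G_m^I$.

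**(F2)** In a pinned group, the parabolic subgroups of type $J$ form the smooth projective scheme $G/P_J$. Being opposite is an open condition. Every opposite pair whose first member has type $J$ is étale locally conjugate to $(P_J,P_J^-)$.

**(F3)** Let $f:Y\to Y'$ be a morphism of finitely presented $S$-schemes, and let $y\in Y$ lie over $s$. If $Y$ is $S$-flat at $y$ and $f_s$ is flat at $y$, then $f$ is flat near $y$ [EGA, 11.3.1, 11.3.10].

Let $G$ be the pinned group over $S\neq\emptyset$ with based root datum $\Psi$. An involution of $G$ has *shape $D$* if it stabilizes $T$, induces $\theta$ on $X$, and is the identity on the root groups $U_{\alpha_j}$ for $j\in J$.

**Lemma 2.1.** *An involution of shape $D$ exists if and only if $D$ is Satake or $2=0$ on $S$. Any two are fppf locally conjugate under $T_{\rm ad}$.*

*Proof.* Let $\omega$ be the Chevalley involution, which inverts $T$ and exchanges $e_i$ with $-f_i$. Let $\dot w_J$ be the Tits lift of $w_J$. Put $\theta_0=\operatorname{Int}(\dot w_J)\,\tau\,\omega$.

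This automorphism induces $\theta$ on $X$, is the identity on $U_{\alpha_j}$ for $j\in J$, and satisfies
$$\theta_0^2=\operatorname{Int}\big((2\rho_J^\vee)(-1)\big).$$
These identities are defined over $\mathbb Z$, so it suffices to know them on the complex Lie algebra. There they are [Ko, Proposition 2.2]; see also [RV, §2.1].

By (F1), an involution of shape $D$ has the form $\operatorname{Int}(t)\theta_0$ with $t_j=1$ for $j\in J$. For $i\notin J$ we have $\theta\alpha_i\equiv-\alpha_{\tau i}$ modulo $\mathbb Z\Phi_J$, so $\alpha_i(\theta_0t)=t_{\tau i}^{-1}$. Hence $\operatorname{Int}(t)\theta_0$ is an involution exactly when
$$t_i=(-1)^{n_i}t_{\tau i}\qquad(i\notin J).$$
On a $\tau$-orbit of size two this is solvable, because $n_i=n_{\tau i}$. At a fixed point it says that $(-1)^{n_i}=1$ on $S$. This proves the first assertion.

Conjugation by $z\in T_{\rm ad}$, with $z_j=1$ for $j\in J$, replaces $t_i$ by $z_iz_{\tau i}t_i$. The ratio of two solutions is $\tau$-invariant. It therefore has the form $(z_iz_{\tau i})$ after adjoining square roots of units. ∎

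Define $(G_D,\theta_D)$ by choosing an involution of shape $D$ over $S_D$. For Satake $D$ we choose Song's involution. It has shape $D$: the proof of [So, Theorem 3.8] writes it as $\theta_0\operatorname{Int}(t)$, with all $t_i=\pm1$ and $t_j=1$ for $j\in J$.

**Lemma 2.2.** *If $\theta$ has shape $D$, then $P_J$ is Iwasawa. Conversely, suppose that $P_J$ is Iwasawa and $T\subset L=P_J\cap\theta P_J$. Then $\theta$ is the identity on $U_\alpha$ for all $\alpha\in\Phi_J$, and locally on $S$ it has shape $(\Psi,J,\theta|_X)$.*

*Proof.* An involution of shape $D$ sends $P_J$ to $P_J^-$. On $L_{\rm ad}$ it is a pinned automorphism fixing every simple root, so it is trivial.

Conversely, $T$ is the preimage of its image in $L_{\rm ad}$, so it is $\theta$-stable. The roots of $L$ are fixed. Their root groups embed in $L_{\rm ad}$, so they are fixed pointwise. The other positive roots become negative, since $\theta P_J=P_J^-$. ∎

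For the rest of §§2–3, let $\theta$ have shape $D$. Write
$$P=P_J,\qquad L=P\cap\theta P,\qquad K=G^\theta,\qquad M=K\cap P=L^\theta,\qquad c(g)=g^{-1}\theta(g).$$
Note that $\theta(c(g))=c(g)^{-1}$.

Let $A\subset T$ be the subtorus with character group $X/X^\theta$. It is central in $L$. The homomorphism $c:T\to A$ is faithfully flat, since it is dual to the injection $\theta-1:X/X^\theta\to X$.

Elements of $X^-$ are orthogonal to the coroots of $L$. They therefore extend to characters of $L$, $P$ and $P^-$. Let $M^0\subset L$ be the common kernel of these characters.

**Lemma 2.3.** *The group $M^0$ is smooth with geometrically connected fibres, and $M=M^0\rtimes\mu$ with $\mu\cong\mu_2^r$.*

*Proof.* Since $\theta$ is trivial on $L_{\rm ad}$, the map $c|_L$ takes values in the centre $Z(L)\subset T$. It is therefore a homomorphism. For $\lambda\in X$, the character $\lambda\circ c$ of $L$ equals $\theta\lambda-\lambda$, as one checks on $T$. Thus $M=\ker(c|_L)$ is the common kernel of $\breve X$.

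The lattice $X^-$ is a direct summand of $X$. So some subtorus $T_1\subset T$ maps isomorphically onto the torus with character group $X^-$. Then $L=M^0\rtimes T_1$, which gives the first assertion. It also gives $M=M^0\rtimes\mu$, where $\mu\subset T_1$ has character group $X^-/\breve X$. ∎

## 3. Flatness

Let $\Omega\subset G/P$ be the open subscheme of $\theta$-split parabolic subgroups of type $J$. It is $K$-stable and contains the base point. Let $E=c^{-1}(L)\subset G$.

**Lemma 3.1.**

1. *The map $E\to\Omega$, $g\mapsto{}^gP$, is a right $L$-torsor. Hence $E$ is smooth over $S$ with geometrically integral fibres.*
2. *For $g\in E$, the subgroup ${}^gP$ is Iwasawa if and only if the image $\bar c(g)$ of $c(g)$ in $L_{\rm ad}$ is trivial.*
3. *If $c|_E$ factors through $A$, then $K\to\Omega$ is an fppf $M$-torsor. In particular, $K$ is flat over $S$.*

*Proof.* (1) If $g\in E$, then $\theta({}^gP)={}^{\theta(g)}P^-={}^gP^-$. So ${}^gP$ is $\theta$-split, with Levi subgroup ${}^gL$.

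Conversely, let $Q$ be a point of $\Omega$ with values in any $S$-scheme. By (F2), étale locally there is $g$ with $(Q,\theta Q)=({}^gP,{}^gP^-)$. This $g$ is unique up to right multiplication by $L$. Applying $\theta$ shows that $\theta(g)$ has the same property. Hence $g\in E$.

(2) Conjugation by $g$ identifies the action of $\theta$ on ${}^gL$ with the action of $\operatorname{Int}(c(g))\theta$ on $L$.

(3) Take $Q$ and $g$ as in (1). Fppf locally we can write $c(g)=c(t)^{-1}$ with $t\in T$. Then $c(gt)=t^{-1}c(g)\theta(t)=1$. So $gt\in K$, and ${}^{gt}P=Q$. Thus $K\to\Omega$ is an epimorphism of fppf sheaves, and the stabilizer of $P$ is $M$. Finally, $\Omega$ is flat, and so is $M$ by Lemma 2.3. ∎

**Lemma 3.2.** *Over an algebraically closed field $k$, the following are equivalent.*

(i) *Every $Q\in\Omega(k)$ is Iwasawa.*

(ii) *$c|_E$ factors through $A$.*

(iii) *$K(k)P(k)$ is dense in $G$.*

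(iv) *$\dim K\geq\dim G/P+\dim M$.*

*They hold if $\operatorname{char}k\ne2$.*

*Proof.* Assume (i), and let $g\in E(k)$. By Lemma 3.1(2), the element $z=c(g)$ lies in $T$. Since $\theta z=z^{-1}$, we have $z^2=c(z^{-1})\in A$. So the image of $E$ in $T/A$ is finite. Since $E$ is integral and $c(1)=1$, (ii) follows.

Lemma 3.1(3) shows that (ii) implies (iii). The orbit dimension formula shows that (iii) and (iv) are equivalent. If (iii) holds, then $K(k)L(k)$ is dense in $E$, and $\bar c$ is trivial on this subset. This gives (i).

For the last assertion, note that $\bar c(g)^2=1$ for $g\in E(k)$, because $\theta$ both fixes and inverts $\bar c(g)$. In a faithful representation of $L_{\rm ad}$, the characteristic polynomial of $\bar c(g)$ therefore takes finitely many values. It is constant because $E$ is connected, so $\bar c(g)$ is unipotent. If $\operatorname{char}k\ne2$, this forces $\bar c(g)=1$. ∎

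Call $D$ *good over $k$* when these conditions hold. By Lemma 2.1, this does not depend on the chosen involution of shape $D$.

**Proposition 3.3.** *Let $D$ be Satake and $S=\operatorname{Spec}\mathbb Z$. Then $K\to\Omega$ is an $M$-torsor, $K$ is flat, and $D$ is good over every algebraically closed field.*

*Proof.* By Lemma 3.2 over $\overline{\mathbb Q}$, the closed subscheme $c^{-1}(A)$ of $E$ contains the generic fibre of $E$. By Lemma 3.1(1), $E$ is flat over $\mathbb Z$. Hence $c^{-1}(A)=E$. Now apply Lemma 3.1(3), and note that condition (ii) is preserved by base change. ∎

## 4. Algebraically closed fields

In this section $k$ is algebraically closed, and $\theta$ is any involution of a reductive $k$-group $G$. We use the following observation, which is checked on roots.

$(*)$ If $Q$ is $\theta$-split and $Q'$ is a $\theta$-split parabolic subgroup of $Q\cap\theta Q$, then $Q'R_u(Q)$ is $\theta$-split in $G$, with Levi subgroup $Q'\cap\theta Q'$.

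**Lemma 4.1.** *If $\theta$ is nontrivial on $G_{\rm ad}$, there is a proper $\theta$-split parabolic subgroup.*

*Proof.* We may assume that $G$ is adjoint. The proper $\theta$-split parabolic subgroups form a $k$-scheme of finite type, so we may also enlarge $k$. It suffices to find a cocharacter $\nu\ne0$ with $\theta\nu=-\nu$, since the associated parabolic subgroup $P(\nu)$ is then proper and $\theta$-split.

Suppose that $\operatorname{char}k\ne2$. Some Borel subgroup $B$ is not $\theta$-stable, since otherwise each $c(g)$ would lie in every Borel subgroup and be trivial. A semisimple automorphism of a linear algebraic group stabilizes a Borel subgroup and a maximal torus in it [St, 7.5]. So $B\cap\theta B$ contains a $\theta$-stable maximal torus of $G$. Since $\theta$ moves $B$, it acts nontrivially on this torus. This gives $\nu$.

Suppose that $\operatorname{char}k=2$. Fix an embedding $G\subset GL_n$ defined over $\mathbb F_2$. We claim that the characteristic polynomial of $c(g)$ is not constant.

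Assume it is constant, so that every $c(g)$ is unipotent. The involution and this polynomial identity are defined over a finitely generated subring of $k$. Specializing at a closed point where $\theta\ne1$, we reduce to $k=\overline{\mathbb F}_2$.

Let $\theta$ be defined over $\mathbb F_q$. In the finite group $G(\mathbb F_q)\rtimes\langle\theta\rangle$, the product $(g^{-1}\theta g)\theta=c(g)$ is a 2-element. So any two conjugates of $\theta$ generate a 2-group. By the Baer–Suzuki theorem [Go, Theorem 3.8.2], all its conjugates together generate a 2-group.

Letting $q$ grow, we see that the subgroup $N\subset G(k)$ generated by all $c(g)$ consists of unipotent elements. It is closed and connected, since $c(G)$ is irreducible, constructible and contains 1. It is normal, since $h^{-1}c(g)h=c(gh)c(h)^{-1}$. Hence $N=1$ and $\theta=1$. This contradiction proves the claim.

Now let $g$ be a geometric generic point of $G$. By the claim, some eigenvalue of $c(g)$ is not a root of unity. The semisimple part $s$ of $c(g)$ thus has infinite order, and $\theta s=s^{-1}$. The identity component of $\overline{\langle s\rangle}$ is a nontrivial torus inverted by $\theta$. This gives $\nu$. ∎

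**Proposition 4.2.** *For some pinning, $\theta$ has shape $D$ with $D$ good over $k$. Such a $D$ is unique up to isomorphism.*

*Proof.* By Lemma 4.1 and $(*)$, every $\theta$-split parabolic subgroup of minimal dimension is Iwasawa. Apply Lemma 2.2 to one of them. The resulting datum satisfies Lemma 3.2(i).

Suppose that two pinnings, with Borel pairs $(B,T)$ and $(B',T')$, give good data. We have $P=M^0B$ by the proof of Lemma 2.3. So the $K(k)$-orbit of $B$ is dense in the flag variety. The same holds for $B'$, so we may assume that $B=B'$.

Then $T$ and $T'$ lie in $B\cap\theta B\subset B\cap L$. They are conjugate under $R_u(B\cap L)$, which lies in $K$ by Lemma 2.2. Thus an element of $K(k)$ carries $(B,T)$ to $(B',T')$, and it identifies the two data. ∎

In characteristic $\ne2$, only Satake data occur, and all of them are good.

**Proposition 4.3.** *In characteristic 2, a datum is good if and only if it is minimal.*

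*Proof.* **Reduction to rank one.** For $i\notin J$, let $P_i\supset L_i$ be the standard parabolic and Levi subgroups of type $J\cup\{i,\tau i\}$. Then $P_i$ is $\theta$-split, and $D$ restricts to a datum $D_i$ for $L_i$.

If $D$ is good, then so is $D_i$, by $(*)$ and condition (i). Conversely, suppose that all $D_i$ are good. By (iii), $(K\cap L_i)P$ is dense in $P_i$. Hence $\overline{KP}$ is stable under right multiplication by $P$ and by every $P_i$. These groups generate $G$, so $D$ is good.

By Proposition 3.3, we need only consider those $D_i$ that are not Satake. Condition (i) is unchanged by passing to the adjoint group and discarding factors on which $\theta$ is trivial. So we may assume that
$$G\text{ is simple and adjoint},\qquad I=J\sqcup\{i\},\qquad n_i\text{ is odd}.$$
Now $\theta$ acts on $X_{\mathbb R}$ as the reflection fixing $\mathbb R\Phi_J$. Also $\dim M=\dim L-1$, so condition (iv) reads $\dim K\ge\dim P-1$.

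**Case 1: $\theta\notin W$.** Then $\tau\ne-w_0$, and the type is $A_n$ ($n\geq2$), $D_n$ ($n\ge4$) or $E_6$.

In type $D_n$, the group $\operatorname{Aut}\Phi$ is $W(B_n)$, or $W(F_4)$ when $n=4$. Its reflections outside $W$ are those in short roots. So, up to a diagram automorphism, $i=1$. Then $n_i=-2(n-2)$ is even, which is excluded.

In types $A_n$ and $E_6$ we have $\tau=1$, so $w_J=-1$ on $\Phi_J$. This leaves $A_2$, and $A_3$ with $i$ the middle node. In the latter case $n_i=-2$. So the type is $A_2$, and $D$ is not minimal.

In type $A_2$ we have $\theta(g)=H\,{}^tg^{-1}H^{-1}$ with $H$ symmetric. The form $H$ has odd rank, so it is not alternating, and it therefore has an orthonormal basis. Hence $\theta$ is conjugate to an involution of shape $(\Psi,\emptyset,-1)$. That datum is good, so $D$ is not good, by the uniqueness in Proposition 4.2.

**Case 2: $\theta\in W$.** Then $\theta=s_\beta$ for a dominant root $\beta$ orthogonal to $\Phi_J$. Write $x_\alpha$ for the Chevalley parametrization of $U_\alpha$. In characteristic 2, the element
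$$\dot s_\beta=x_\beta(1)x_{-\beta}(1)x_\beta(1)$$
has order 2. It is conjugate to $x_\beta(1)$ inside $\langle U_{\pm\beta}\rangle$. Root groups of orthogonal roots commute, since the only possible nonzero structure constant is $\pm2$. So $\operatorname{Int}(\dot s_\beta)$ has shape $D$.

Suppose that $\beta$ is not a short root of $G_2$, so that $D$ is minimal. Every root $\alpha$ of $P$ satisfies $(\alpha,\beta)\ge0$. If $\alpha+\beta$ is a root, comparing lengths shows that $\alpha\perp\beta$. So $x_\beta(1)$ commutes with every root group of $P$. It also commutes with $\ker(\beta|_T)$. Hence $\dim K\ge\dim P-1$, and $D$ is good.

Suppose that $\beta$ is a short root of $G_2$. Then $\alpha_i$ is short, and $D$ is not minimal. Let $\delta$ be a short root at angle $2\pi/3$ to $\beta$. Then $\gamma=\beta+2\delta$ is a long root orthogonal to $\beta$. By the commutator relations of $G_2$ modulo 2, conjugating first by $x_\delta(1)$ and then by $x_{\beta+\delta}(1)$ gives
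$$x_\beta(1)\longmapsto x_\beta(1)x_\gamma(1)x_{2\beta+\delta}(1)\longmapsto x_\beta(1)x_\gamma(1).$$
So $\dot s_\beta$ is conjugate to $\dot s_\beta\dot s_\gamma$, whose inner automorphism has shape $(\Psi,\emptyset,-1)$. As in Case 1, $D$ is not good. ∎

## 5. The fibre at 2 and the proof of Theorem A

**Proposition 5.1.** *Let $D$ be minimal, and let $\theta$ have shape $D$ over $\mathbb F_2$. Then $K_{\rm red}$ is a smooth, geometrically connected subgroup. Multiplication $K_{\rm red}\times\mu\to K$ is an isomorphism of schemes.*

*Proof.* By Proposition 4.3, $c|_E$ factors through $A$. So $K\to\Omega$ is an $M$-torsor. Since $\mathbb F_2$ is perfect, $K_{\rm red}$ is a smooth subgroup. We first show that
$$K_{\rm red}\cap P=M^0\quad\text{as schemes}.$$

Let $\lambda\in X^-$ be dominant. There is a unique $\Delta\in\mathbb F_2[G]$ with
$$\Delta(1)=1,\qquad\Delta(p^-gp)=\lambda(p^-)\Delta(g)\lambda(p)\quad(p^-\in P^-,\ p\in P).$$
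It is the highest-weight matrix coefficient of the simple module of highest weight $\lambda$. Uniqueness holds because $P^-P$ is dense.

The anti-involution $\sigma(g)=\theta(g)^{-1}$ exchanges $P$ with $P^-$ and preserves $\lambda$. Hence $\Delta\circ\sigma=\Delta$. It follows that the function $F(g,g')=\Delta(\sigma(g)g')$ is symmetric.

Write $F=\sum a_{mn}\,b_m\otimes b_n$ in a basis $(b_m)$ of $\mathbb F_2[G]$, so that $a_{mn}=a_{nm}$. On the diagonal the terms with $m\neq n$ cancel, and
$$F(g,g)=h(g)^2,\qquad\text{where } h=\sum_m a_{mm}b_m.$$
On $K$ we have $F(g,g)=1$, so $h=1$ on $K_{\rm red}$. On $P$ we have $F(p,p)=\lambda(p)^2$, so $h=\lambda$ on the reduced scheme $P$. Therefore $\lambda=1$ on the scheme $K_{\rm red}\cap P$.

The dominant elements of $X^-$ generate it. Indeed, the sum of the roots in $\Phi^+\setminus\Phi_J$ lies in $X^-$ and pairs positively with every $\alpha_i^\vee$, $i\notin J$. Hence $K_{\rm red}\cap P\subset M^0$. The reverse inclusion holds because $M^0$ is reduced.

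The orbit map $K_{\rm red}\to\Omega$ is surjective and has reduced target. By generic flatness and homogeneity it is faithfully flat, so it is an $M^0$-torsor. Since $M^0$ and $\Omega$ are geometrically connected, so is $K_{\rm red}$.

Finally, $K_{\rm red}\times^{M^0}M\to K$ is a morphism of $M$-torsors over $\Omega$, hence an isomorphism. Its source is $K_{\rm red}\times\mu$ by Lemma 2.3. ∎

*Proof of Theorem A.* Put $K=\mathbf G^\theta$.

(1) The scheme $K$ is flat by Proposition 3.3. The scheme $\mathbf G^\imath$ is flat because $\mathrm O^\imath_{\mathbb Z}$ is free. Over $\mathbb C$, both are reduced, and they have the same points by [So, Theorem 1(4)]. The ideal of a flat closed subscheme $H\subset\mathbf G$ is the kernel of $\mathrm O_{\mathbb Z}\to\mathbb C[H_{\mathbb C}]$. So the two ideals coincide.

(2) The scheme $K$ is a torsor under $M^0\rtimes\mu_2^r$ over the smooth scheme $\Omega$. So it is always smooth over $\mathbb Z[1/2]$, and it is smooth over $\mathbb Z$ if $r=0$. If $r>0$, its fibre at 2 is non-reduced by Proposition 5.1.

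(3) Extend scalars in Proposition 5.1, and use $k[\mu_2]\cong k[y]/(y^2)$.

(4) Since $R\subset\mathrm O^\imath_R$, we may assume that $R$ is reduced. A smooth algebra over a reduced ring is reduced. This settles the case $r=0$. It also settles the case without 2-torsion, where $\mathrm O_R^\imath\subset\mathrm O^\imath_{R[1/2]}$.

Now let $r>0$, and let $0\ne a\in R$ satisfy $2a=0$. By (3), there is $y\in\mathrm O^\imath_{\mathbb Z}\setminus2\mathrm O^\imath_{\mathbb Z}$ with $y^2\in2\mathrm O^\imath_{\mathbb Z}$. Some coordinate of $y$ in a $\mathbb Z$-basis is odd, so $ay\ne0$. But $(ay)^2=0$.

(5) We use the following result [DM, Théorème 1.8]. Over an algebraically closed field, suppose that an automorphism stabilizes a Borel subgroup and a maximal torus in it. Then the reduced identity component of its fixed group is reductive. Moreover, the centralizer in $G$ of a maximal torus of that component is a maximal torus of $G$.

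Suppose that $r=0$ and that $\theta$ negates no root. Then $K$ is an $M^0$-torsor over $\Omega$, so it is smooth with geometrically connected fibres. No root vanishes on all $\theta$-fixed cocharacters, so some $\theta$-fixed cocharacter is regular. It defines a $\theta$-stable Borel subgroup containing $T$. Hence all geometric fibres of $K$ are reductive.

Conversely, suppose that $K$ is reductive. Then $r=0$ by (2). Work over the strict henselization $R$ of $\mathbb Z_{(2)}$, and choose a maximal torus $T_K\subset K_R$. Its centralizer $T'$ in $\mathbf G_R$ is a $\theta$-stable reductive subgroup. By the quoted result and [St, 7.5], its generic fibre is a maximal torus. So $T'$ is a maximal torus, necessarily split. No root of $T'$ vanishes on $T_K$, so $\theta$ negates no root of $T'$.

Let $\alpha$ be a $\theta$-fixed root of $T'$. Then $\theta$ acts by a sign on $\mathfrak g_\alpha$, which has a $\theta$-stable complement in $\mathfrak g$. If the sign were $-1$, the dimension of $\operatorname{Lie}(K_s)=\mathfrak g_s^\theta$ would be larger at the closed point than at the generic point. This contradicts smoothness, so the sign is $+1$.

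Choose a cocharacter $\nu$ of $T'$ with $\theta\nu=-\nu$ that is orthogonal only to the $\theta$-fixed roots. By the previous paragraph, $P(\nu)$ is Iwasawa over $\overline{\mathbb Q}$. Lemma 2.2 gives a datum $D'$ with torus $T'$. It is good by Lemma 3.2, so $D'\cong D$ by Proposition 4.2. Hence $\theta$ negates no root of $D$. ∎

**Examples.**

- For split data, $\theta=-1$ and $r=\operatorname{rank}X$. The fibre at 2 has multiplicity $2^{\operatorname{rank}X}$.
- For $GL_p\times GL_q\subset GL_{p+q}$ with $p,q\ge1$, the involution permutes the standard basis of $X$ and negates $\varepsilon_1-\varepsilon_{p+q}$. So $\mathbf G^\imath$ is smooth over $\mathbb Z$ but not reductive.
- For $Sp_{2n}\subset GL_{2n}$, we have $\theta\varepsilon_{2a-1}=-\varepsilon_{2a}$. Here $r=0$ and no root is negated, so $\mathbf G^\imath$ is reductive.

## 6. Proof of Theorem B

Put $K=G^\theta$.

**(c) implies (a) and (d).** The scheme $G_D^{\theta_D}$ is flat over $S_D$ with fibres of constant dimension. This is Proposition 3.3 when $D$ is Satake, and is trivial when $S_D=\operatorname{Spec}\mathbb F_2$. Both (a) and (d) are fppf local on $S$.

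**(b) implies (c).** By (F1) and Lemma 2.2, étale locally $\theta$ has shape $D$ for some datum $D$. By Lemma 2.1, the base then maps to $S_D$, and the pair is fppf locally a base change of $(G_D,\theta_D)$.

If $D$ is not minimal, then $S_D=\operatorname{Spec}\mathbb F_2$. By Propositions 4.2 and 4.3, there is a minimal $D'$ such that the standard pairs for $D$ and $D'$ are isomorphic over $\overline{\mathbb F}_2$. They are then isomorphic over a finite field. After a further étale cover we may replace $D$ by $D'$.

**Uniqueness.** By Propositions 3.3, 4.2 and 4.3, each geometric fibre determines its minimal datum. The datum is locally constant because fppf morphisms are open.

**A construction for the remaining implications.** Fix $s\in S$ and a geometric point $\bar s$ over it. We may replace $S$ by an étale neighbourhood of $s$, so assume that $G$ is pinned.

Let $J$ be the type given by Proposition 4.2 for the fibre at $\bar s$. Let $\Omega\subset G/P_J$ be the open subscheme of $\theta$-split parabolic subgroups. It is smooth over $S$, with nonempty fibre at $s$. After another étale base change it has a section $P$.

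Put $L=P\cap\theta P$ and $M=K\cap P=L^\theta$. By Lemmas 3.1, 3.2 and 2.2:

$(\dagger)$ The orbit map $K_{\bar s}\to\Omega_{\bar s}$ at $P$ is faithfully flat, and $M_{\bar s}\to(L_{\rm ad})_{\bar s}$ is surjective.

The second map is also flat, being a surjective homomorphism onto a smooth group. To prove (b), we must show that $\theta$ is trivial on $L_{\rm ad}$ over a neighbourhood of $s$.

**(a) implies (b).** Let $e$ be the identity point of $K_s$. By $(\dagger)$ and (F3), the orbit map $K\to\Omega$ is flat near $e$. Its fibre over the section $P$ is $M$, so $M$ is $S$-flat at $e$. By $(\dagger)$ and (F3) again, $M\to L_{\rm ad}$ is flat on an open neighbourhood $V$ of $e$.

The image $V'$ of $V$ is open in $L_{\rm ad}$, and $V\to V'$ is an fppf cover. Since $\theta$ fixes $M$, it restricts to the identity on $V'$.

Shrink $S$ to the image of $V'$, which is open. The geometric fibres of $L_{\rm ad}$ are irreducible, so multiplication $V'\times_SV'\to L_{\rm ad}$ is surjective. It is also smooth. Hence $\theta$ is the identity on $L_{\rm ad}$.

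**(d) implies (b) when $S$ is reduced.** For every geometric point $x$ of $S$,
$$\dim K_x\le\dim(G/P)_x+\dim M_x\le\dim(G/P)_x+\dim Z(L)_x^\theta+\dim(L_{\rm ad})_x^\theta .$$
By $(\dagger)$, equality holds throughout at $\bar s$, and there the last term equals $\dim(L_{\rm ad})_{\bar s}$.

The group $Z(L)^\theta$ is of multiplicative type, being the kernel of an endomorphism of $Z(L)$. So after shrinking $S$, the schemes $K$, $G/P$, $Z(L)^\theta$ and $L_{\rm ad}$ all have constant fibre dimension. The inequality then gives
$$\dim(L_{\rm ad})_x^\theta=\dim(L_{\rm ad})_x\qquad\text{for all }x.$$
Thus the closed subscheme $(L_{\rm ad})^\theta$ contains every point of $L_{\rm ad}$. The scheme $L_{\rm ad}$ is smooth over a reduced scheme, so it is reduced. Hence $\theta$ is trivial on it. ∎

**Remark.** In (c), "fppf" cannot be replaced by "étale". Over a separably closed imperfect field $k$ of characteristic 2, consider conjugation by $\left(\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right)$ on $PGL_2$. These involutions all have the same datum. But the class of $a$ in $k^\times/k^{\times2}$ is an invariant of the pair.
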